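\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ww}{\mathsf w}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dK}{d_{\mathrm K}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Rem}{Rem}

\begin{document}
\title{Random Subwords of Arbitrary Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keep each letter of a word in adjacent transpositions independently with a fixed probability $p\in(0,1)$, and multiply the letters that remain. We prove that the number of inversions of the product is asymptotically normal along every sequence of words whose number of distinct letters tends to infinity, with a rate that is uniform over all words. For every reduced word of the decreasing permutation in $\SSS_n$, the mean has order $n^{3/2}$ and the variance has order $n^2$. If the reduced word is alternating, the variance is asymptotic to
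\[\Big(\frac13-\frac{4-2\sqrt3}{\pi}\Big)\frac{p}{1-p}\,n^2.\]
These results address two problems of Defant. The main tool is a Lee--Yang theorem for arbitrary products of independent lazy transpositions, which extends a theorem of Borcea, Br\"and\'en, and Liggett from unlabeled to labeled particles. It also yields a combinatorial central limit theorem for the interchange process on any finite graph at any time.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Random Subwords}
Let $s_i\in\SSS_n$ be the transposition $(i\ \,i+1)$, and let $\inv$ denote the number of inversions. Fix $p\in(0,1)$, and put $\beta=p/(1-p)$. For a word $\ww=s_{i_1}\cdots s_{i_L}$, we study the random permutation
\[v=s_{i_1}^{\xi_1}\cdots s_{i_L}^{\xi_L},\]
where the \emph{coins} $\xi_t$ are independent Bernoulli variables of mean $p$. The word is \emph{reduced} if its product has $L$ inversions. It is \emph{alternating} if, for each $i$, the occurrences of $s_i$ and $s_{i+1}$ alternate.

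For the staircase word $(s_{n-1})(s_{n-2}s_{n-1})\cdots(s_1\cdots s_{n-1})$, this is the non-reduced random pipe dream of Morales, Panova, Petrov, and Yeliussizov \cite{MPPY}, who showed that $\E\inv(v)$ has order $n^{3/2}$. Defant \cite{Defant} found the leading term of $\E\inv(v)$ for a large class of alternating words. He asked about the variance and about reduced words that are not alternating \cite[Sections 6.1 and 6.2]{Defant}.

Alternation is what turns a pipe into a persistent random walk. In a general word, a pipe moves in an arbitrary environment that depends on both space and time. Our main theorem nevertheless needs no assumption on the word. Let $\Phi$ be the standard normal distribution function, and for a nonconstant random variable $Y$ let
\[\dK(Y)=\sup_{y\in\mathbb R}\Big|\PP\big(Y-\E Y\le y\sqrt{\Var Y}\big)-\Phi(y)\Big|.\]
We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$. Unless indicated, implied constants depend only on $p$.

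\begin{theorem}\label{thm:main}
Let $\ww$ be any word with $N\ge2$ distinct letters, and let $\sigma^2=\Var\inv(v)$. Then
\[\sigma^2\gg(N/\log N)^{3/4}\qquad\text{and}\qquad\dK(\inv(v))\ll\frac{\log^3(2+\sigma)}{\sigma^{1/3}}.\]
\end{theorem}

If $N$ is bounded, then so is $\inv(v)$. Thus $\inv(v)$ is asymptotically normal along a sequence of words \emph{if and only if} $N\to\infty$. The next two theorems describe the mean and the variance.

\begin{theorem}\label{thm:reduced}
Every word of length $L$ in $\SSS_n$ satisfies $\E\inv(v)\le\sqrt{2\beta nL}$ and $\Var\inv(v)\ll L$. If the word is reduced and $L\ge\varepsilon n^2$, then, with constants depending only on $p$ and $\varepsilon$,
\[\E\inv(v)\asymp n^{3/2}\qquad\text{and}\qquad\Var\inv(v)\asymp n^2.\]
\end{theorem}

\begin{theorem}\label{thm:alt}
Uniformly over alternating reduced words for the decreasing permutation in $\SSS_n$,
\[\Var\inv(v)=(\kappa+o(1))\,\beta n^2,\qquad\text{where }\kappa=\frac13-\frac{4-2\sqrt3}{\pi}\approx0.163.\]
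\end{theorem}

\begin{example}
For the staircase word, $(\inv(v)-\E\inv(v))/n$ converges in distribution to a centered normal variable of variance $\kappa\beta$. The same limit holds for the reduced word that alternately applies all odd and all even generators, although the two means have different leading constants \cite{Defant}.
\end{example}

\begin{remark}
For reduced words that are not alternating, Theorem \ref{thm:reduced} determines the order of the mean but not its leading constant.
\end{remark}

Inversions have also been studied when the letters themselves are chosen uniformly at random \cite{BD,BM}, and Ben-Naim \cite{BN} predicted Gaussian fluctuations for diffusing particles from heuristics and simulations. Central limit theorems for random subwords in a fixed affine Weyl group appear in \cite{Carpenter,DJM}. Those results do not concern arbitrary words in groups of growing rank.

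\subsection{Swap Networks}
A \emph{swap network} is a product $v=\tau_1^{\xi_1}\cdots\tau_L^{\xi_L}$ in $\SSS_n$, where the $\tau_t=(i_t\ j_t)$ are arbitrary transpositions and the $\xi_t$ are independent Bernoulli variables with arbitrary means $p_t$. Besides random subwords, examples include the Thorp shuffle (up to relabeling positions) and the uniform permutation \cite{AH}. Let $\mathbb B$ be the open Euclidean unit ball of $\CC^d$. A function on $(\CC^d)^n$ is \emph{multiaffine} if it is affine in each of its $n$ vector arguments.

\begin{theorem}\label{thm:LY}
Let $v$ be a swap network. If a multiaffine function $\mathcal P$ has no zeros in $\mathbb B^n$, then neither does $(z_1,\ldots,z_n)\mapsto\E\,\mathcal P(z_{v(1)},\ldots,z_{v(n)})$.
\end{theorem}

The case $d=1$ is, up to a M\"obius map, the partial symmetrization theorem of Borcea, Br\"and\'en, and Liggett \cite[Theorem 4.20]{BBL}. Liggett \cite{Liggett} used it to prove central limit theorems for symmetric exclusion, where particles carry no labels. We pass to general $d$ by restricting to complex lines, as H\"ormander \cite{Hormander} did for Grace's theorem. This step is short, but it lets us encode every label by its own vector with no loss depending on $d$.

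For a matrix $A$, let $\gamma_2(A)$ be the infimum of $\max_x\|\alpha_x\|\max_a\|\alpha'_a\|$ over factorizations $A(x,a)=\alpha_x^{\top}\alpha'_a$ with complex vectors.

\begin{corollary}\label{cor:Hoeffding}
Let $n\ge2$, let $v$ be a swap network, and let $A$ be an integer matrix for which $Y=\sum_xA(x,v(x))$ is nonconstant. Then, with an absolute implied constant,
\[\dK(Y)\ll\frac{\gamma_2(A)\log(n\gamma_2(A))}{\sqrt{\Var Y}}.\]
The same holds if $v$ is the interchange process on a finite weighted graph at any time.
\end{corollary}

This is a version of Hoeffding's combinatorial central limit theorem \cite{Hoeffding} that requires no mixing. The indicator of a product set has $\gamma_2=1$, so the corollary covers integer combinations of the currents of different species in multispecies symmetric exclusion.

\subsection{Proof Strategy and Outline}
Section \ref{sec:zeros} proves Theorem \ref{thm:LY} and deduces a normal approximation for the number of inversions between nearby positions. To use it, we must show that $\sigma$ is much larger than the distance that a pipe travels. Section \ref{sec:cov} gives variance inequalities for swap networks. Section \ref{sec:one} shows that pipes travel at most a distance comparable to an intrinsic width $H$ of the word, with exponential tails. Section \ref{sec:cut} produces variance by cutting the word in two, and Section \ref{sec:main} deduces that $\sigma^2\gg H^3$, which proves Theorem \ref{thm:main}. Sections \ref{sec:reduced} and \ref{sec:alt} prove Theorems \ref{thm:reduced} and \ref{thm:alt}. Section \ref{sec:future} lists open problems.

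\subsection{Notation and Conventions}
Let $v_t$ be the product of the first $t$ factors of $v$. The \emph{pipe} with label $a$ has position $X_a(t)=v_t^{-1}(a)$ at time $t$, and $X_a=X_a(L)$. It \emph{visits} step $t$ if $X_a(t-1)$ is moved by the $t$-th transposition. Each pipe, and each pair of pipes, is a Markov chain. Reversing the network replaces $v$ by $v^{-1}$. Intervals are intervals of integers in $[n]=\{1,\ldots,n\}$.

The \emph{flux} of a permutation $\pi$ at \emph{level} $u$ is $\phi_u(\pi)=|\{a\le u:\pi(a)>u\}|$. It is invariant under $\pi\mapsto\pi^{-1}$, subadditive under products, and $1$-Lipschitz in $u$. The Diaconis--Graham inequality \cite{DG} says that
\begin{equation}\label{eq:DG}
\sum_u\phi_u(\pi)=\frac12\sum_a|\pi(a)-a|\le\inv(\pi)\le\sum_a|\pi(a)-a|.
\end{equation}

\section{Zeros of Generating Functions}\label{sec:zeros}

\begin{proof}[Proof of Theorem \ref{thm:LY}]
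By induction, it suffices to treat one lazy transposition, say of the first two arguments. Fix a point of $\mathbb B^n$. We may assume $z_1\ne z_2$. The complex line through $z_1$ and $z_2$ meets $\mathbb B$ in a disc. Letting the first two arguments vary in this disc gives a function $f(s,s')$ that is affine in each variable and has no zeros. We must show that $f(s,s')/f(s',s)$ is not a negative real number when $s\neq s'$.

Choose a M\"obius map $\theta(\zeta)=(a\zeta+b)/(c\zeta+e)$ from the unit disc onto our disc with $\theta(r)=s$ and $\theta(-r)=s'$ for some $r\in(0,1)$. Then
\[g(\zeta)=(e+c\zeta)(e-c\zeta)f(\theta(\zeta),\theta(-\zeta))\]
is a polynomial of degree at most $2$ without zeros in the unit disc. Hence $g(\zeta)=g(0)(1+\lambda_1\zeta)(1+\lambda_2\zeta)$ with $|\lambda_j|\le1$, and
\[\frac{f(s,s')}{f(s',s)}=\frac{g(r)}{g(-r)}=\frac{1+\lambda_1r}{1-\lambda_1r}\cdot\frac{1+\lambda_2r}{1-\lambda_2r}.\]
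Both factors have positive real part, so their product is not a negative real number.
\end{proof}

We convert zero-free discs into normal approximations with a theorem of Michelen and Sahasrabudhe.

\begin{theorem}[{\cite[Theorem 1.2]{MS}}]\label{thm:MS}
Let $Y\in\{0,\ldots,M\}$ be nonconstant, with $M\geq2$, and let $\delta\in(0,1)$. If $\E q^Y\ne0$ whenever $|q-1|<\delta$, then $\dK(Y)\ll(\log M)/(\delta\sqrt{\Var Y})$, with an absolute implied constant.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:Hoeffding}]
Put $\Gamma=\gamma_2(A)\ge\max|A(x,a)|\ge1$. Direct sums and tensor products of vectors show that $\gamma_2$ is subadditive and submultiplicative under entrywise products. If $|\theta|<(\log2)/\Gamma$, the matrix with entries $e^{\theta A(x,a)}-1$ therefore has $\gamma_2\le e^{|\theta|\Gamma}-1<1$. So $e^{\theta A(x,a)}=1+\alpha_x^\top\alpha_a'$ with $\alpha_x,\alpha'_a\in\mathbb B$. Theorem \ref{thm:LY}, applied to $\prod_x(1+\alpha_x^\top z_x)$, gives $\E e^{\theta Y}\ne0$. Now apply Theorem \ref{thm:MS} to a shift of $Y$ with $\delta=1/(4\Gamma)$. By the Lie product formula, the law of the interchange process is a limit of laws of swap networks, and the bound passes to the limit.
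\end{proof}

Inversions are not linear in the permutation matrix, so they need a more elaborate choice of $\mathcal P$. A \emph{chain} is a tuple $\mathbf x=(x_1,\ldots,x_r)$ of $r\geq2$ distinct positions. It \emph{holds} in $\pi$ if $\pi(x_1)<\cdots<\pi(x_r)$.

\begin{theorem}\label{thm:chains}
Let $\mathcal C$ be a set of chains of length at most $k$, with each position in at most $\Delta$ of them. Let $Y$ count the chains of $\mathcal C$ that hold in a swap network $v$, and let $m=\lceil\log_2n\rceil$. Then $\E q^Y\ne0$ whenever $|q-1|\le(12k\Delta(2m)^{k-1})^{-1}$. Consequently, if $Y$ is nonconstant, then $\dK(Y)\ll_k\Delta\log^k n/\sqrt{\Var Y}$.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the set of dyadic subintervals of $[2^m]$ of length less than $2^m$. Let $w_a\in\CC^{\mathcal D}$ be $m^{-1/2}$ times the indicator of the $m$ intervals containing $a$. Let $Q(I,I')=m$ when $I$ and $I'$ are the left and right halves of a dyadic interval, and let $Q(I,I')=0$ otherwise. Then
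\[\|w_a\|=1,\qquad\|Q\|_{\mathrm{op}}=m,\qquad w_a^\top Qw_b=\one\{a<b\}.\]
Write each vector argument as $z_x=(z_x^{(j)})_{1\le j\le\Delta'}\in\bigoplus_{j=1}^{\Delta'}(\CC^{\mathcal D})^{\otimes j}$, where $\Delta'=2\Delta$. Encode the label $a$ by $\widehat w_a=(2^{-j/2}w_a^{\otimes j})_j\in\mathbb B$.

View each chain as a directed path, and fix an ordering of all the edges of these paths. A set $\mathcal A\subseteq\mathcal C$ defines a loopless multigraph with edge set $E$ and degrees $d_x\le\Delta'$. Place the tensor $2^{d_x/2}z_x^{(d_x)}$ at each nonisolated vertex $x$, assign its slots to the incident edges in the fixed order, and contract along every edge using $Q$. Let $\omega(\mathcal A)$ be the result times $(q-1)^{|\mathcal A|}$, with $\omega(\varnothing)=1$. Put
\[Z(\mathcal U)=\sum_{\mathcal A\subseteq\mathcal U}\omega(\mathcal A),\qquad\mathcal P=Z(\mathcal C).\]
Then $\mathcal P$ is multiaffine, and $\mathcal P(\widehat w_{v(1)},\ldots,\widehat w_{v(n)})=q^Y$ by expanding $q^Y$ as a product over chains. By Theorem \ref{thm:LY}, it remains to show that $\mathcal P\ne0$ on $\mathbb B^n$.

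Absorb each copy of $Q$ into one endpoint, and merge the vertices one at a time. By Cauchy--Schwarz, contracting two tensors along any set of slots gives a tensor whose Euclidean norm is at most the product of their norms. So the contraction has modulus at most $(2m)^{|E|}$ on $\mathbb B^n$. Thus $|\omega(\mathcal A)|\le(12D)^{-|\mathcal A|}$, where $D=k\Delta$. Also, $\omega$ is multiplicative over sets of chains that have no position in common.

What remains is the usual polymer argument (compare \cite{KP}). Call two chains adjacent if they share a position. Each chain is adjacent to at most $D$ chains, including itself. We show by induction on $|\mathcal U|$ that
\[|Z(\mathcal U)/Z(\mathcal U\setminus\{\mathbf x\})-1|\le1/(2D)\qquad(\mathbf x\in\mathcal U).\]
Splitting off the component of $\mathbf x$ gives $Z(\mathcal U)-Z(\mathcal U\setminus\{\mathbf x\})=\sum_{\mathcal A}\omega(\mathcal A)Z(\mathcal U\setminus\mathcal A^+)$. Here $\mathcal A\subseteq\mathcal U$ runs over connected sets containing $\mathbf x$, and $\mathcal A^+$ consists of the at most $D|\mathcal A|$ chains adjacent to a member of $\mathcal A$. Since $(1-1/(2D))^D\ge1/2$, induction gives $|Z(\mathcal U\setminus\mathcal A^+)|\le2^{|\mathcal A|}|Z(\mathcal U\setminus\{\mathbf x\})|$. There are at most $(eD)^{j-1}$ choices of $\mathcal A$ of size $j$ \cite[Lemma 2.1]{BCKL}. Finally, $\sum_{j\ge1}(eD)^{j-1}(6D)^{-j}\le1/(2D)$. This completes the induction. The last assertion follows from Theorem \ref{thm:MS}.
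\end{proof}

\section{Covariances of Pipes}\label{sec:cov}

In this section $v$ is any swap network. The first lemma is a form of Liggett's correlation inequality \cite[Chapter VIII]{IPS}.

\begin{lemma}\label{lem:NSD}
For $a\ne b$, the matrix with entries $\Cov(\one\{X_a=x\},\one\{X_b=y\})$ is symmetric and negative semidefinite.
\end{lemma}

\begin{proof}
For $f\colon[n]\to\mathbb R$, let $f_t(x)$ be the mean of $f$ at the final position of the pipe that is at $x$ at time $t$. Put $\nabla_tf=f_t(j_t)-f_t(i_t)$. The martingale $f_t(X_a(t))$ has increment $(\xi_t-p_t)\nabla_tf$ if $X_a(t-1)=i_t$, the negative of this if $X_a(t-1)=j_t$, and $0$ otherwise. Hence
\[\Cov(f(X_a),g(X_b))=-\sum_tp_t(1-p_t)\,\PP(a\text{ and }b\text{ both visit step }t)\,\nabla_tf\,\nabla_tg.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:ES}
{\upshape(i)} If each $Y_a$ is a function of the trajectory of pipe $a$, then $\Var\sum_aY_a\le2\sum_a\Var Y_a$.

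{\upshape(ii)} If each $Y_{ab}=Y_{ba}$ is a function of $(X_a,X_b)$, and $Y_a=\sum_{b\ne a}Y_{ab}$, then
\[\Var\sum_{a<b}Y_{ab}\le3\sum_a\Var Y_a+3\sum_{a<b}\Var Y_{ab}.\]
\end{lemma}

\begin{proof}
Reveal the coins in order, and let $\partial_t$ denote the $t$-th increment of the Doob martingale of a random variable. Let $a,b$ be the pipes visiting step $t$. By the Markov property, a term involving neither pipe has increment $0$. So the increment of the sum is $\partial_tY_a+\partial_tY_b$ in (i) and $\partial_tY_a+\partial_tY_b-\partial_tY_{ab}$ in (ii). Square, apply Cauchy--Schwarz, and sum over $t$.
\end{proof}

Now cut the network at a fixed time. The pipe at position $x$ at that time has an origin $O_x$ and a destination $Z_x$; call their laws $\mu_x$ and $\nu_x$. The family of origins is independent of the family of destinations. Given a real matrix $A$, put $\Lambda=\sum_aA(a,X_a)=\sum_xA(O_x,Z_x)$ and
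\[B_x=\sum_{a,z}A(a,z)\big(\one\{O_x=a\}-\mu_x(a)\big)\big(\one\{Z_x=z\}-\nu_x(z)\big).\]

\begin{lemma}\label{lem:cut}
For $I\subseteq[n]$, the centered variable $T=\sum_{x\in I}B_x$ satisfies $\Cov(\Lambda,T)\ge\E T^2\ge\sum_{x\in I}\E B_x^2$. Moreover, if $O,O'\sim\mu_x$ and $Z,Z'\sim\nu_x$ are independent, then
\begin{equation}\label{eq:mixed}
4\,\E B_x^2=\E\big(A(O,Z)-A(O',Z)-A(O,Z')+A(O',Z')\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
For $x\ne y$, independence gives $\E B_xB_y=\operatorname{tr}(A^\top CAC')$, where $C$ and $C'$ are the matrices of Lemma \ref{lem:NSD} for the reversed first part and for the second part of the network. Both are symmetric and negative semidefinite, so $\E B_xB_y\ge0$. Each $B_x$ has conditional mean $0$ given all origins, and also given all destinations. Since $\Lambda-\sum_yB_y$ is a function of the origins plus a function of the destinations, we have $\Cov(\Lambda,T)=\sum_{x\in I}\sum_{y\in[n]}\E B_xB_y$. This proves the inequalities. In \eqref{eq:mixed}, centering $A$ in each variable leaves the right side unchanged and makes its four terms orthogonal.
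\end{proof}

\section{A Single Pipe in an Arbitrary Word}\label{sec:one}

From now on $v$ comes from a word $\ww$. For a level $u$, define the \emph{profile} $F_{u,t}(x)=\PP(v_t(x)\le u)$, and write $F_u=F_{u,L}$. Put
\[D_u=\E\phi_u(v)=\sum_{x>u}F_u(x)=\sum_{x\le u}(1-F_u(x)),\]
\[W_u=\sum_xF_u(x)(1-F_u(x)),\qquad N_u=\sum_{x<y}(F_u(y)-F_u(x))_+^2.\]
The \emph{width} of $\ww$ is $H=\max(1,\max_uD_u)$. When $p>1/2$, the profile need not be monotone. The quantity $N_u$ measures this failure, and the next lemma shows that it is small. Let $g_t=F_{u,t-1}(i_t)-F_{u,t-1}(i_t+1)$.

\begin{lemma}\label{lem:energy}
We have $N_u\le\sum_tg_t^2\asymp W_u\asymp D_u$. If $\ww'$ is a consecutive subword of $\ww$ or of its reverse, then $D_u(\ww')\ll D_u(\ww)$.
\end{lemma}

\begin{proof}
Step $t$ moves an amount $pg_t$ of the profile from $i_t$ to $i_t+1$. Hence $W_u=2p(1-p)\sum_tg_t^2$. By convexity, step $t$ does not increase the sum of the terms of $N_u$ that have exactly one index in $\{i_t,i_t+1\}$. The term with both indices becomes $((2p-1)g_t)_+^2\le g_t^2$. So $N_u\le\sum_tg_t^2$.

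Clearly $W_u\le2D_u$. Conversely, let $h_+$ count the $y>u$ with $F_u(y)\ge2/3$, and let $h_-$ count the $x\le u$ with $F_u(x)\le1/3$. Then $\min(h_+,h_-)\le h_+h_-\le9N_u$. The two expressions for $D_u$ give $D_u\le\min(h_+,h_-)+3W_u\ll W_u$.

Finally, $W_u$ cannot increase on passing to a prefix, and $D_u$ is invariant under reversal. Apply these facts twice.
\end{proof}

Let $\overline F_u(J)$ be the average of $F_u$ over an interval $J$. Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
\sum_{y\ge\max J}\big(F_u(y)-\overline F_u(J)\big)_+^2\le\frac{N_u}{|J|},\qquad\sum_{x\le\min J}\big(\overline F_u(J)-F_u(x)\big)_+^2\le\frac{N_u}{|J|}.
\end{equation}

\begin{lemma}\label{lem:tails}
There is a constant $c>0$ such that, for all $u,x,a$ and $r>0$,
\begin{align}
|F_u(x)-\one\{x\le u\}|&\ll\sqrt{D_u/|x-u-\tfrac12|},\label{eq:point}\\
\PP\big(\max_t|X_a(t)-a|\ge r\big)&\le3e^{-cr/H}.\label{eq:tail}
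\end{align}
\end{lemma}

\begin{proof}
For $x>u$, take $J=(u,x]$ in \eqref{eq:Jensen}. This gives $F_u(x)\le D_u/|J|+\sqrt{N_u/|J|}$, which implies \eqref{eq:point} because $F_u\le1$. The case $x\le u$ is symmetric.

Apply \eqref{eq:point} to the reversed suffixes of $\ww$. By Lemma \ref{lem:energy}, there is an integer $r_0\asymp H$ such that a pipe, from any position $x$ at any time, ends at distance at least $r_0$ from $x$ with probability at most $1/4$. If it ever reaches distance $2r_0$ from $x$, it then ends at distance more than $r_0$ from $x$ with conditional probability at least $3/4$. So it reaches distance $2r_0$ with probability at most $1/3$. Iterating with the strong Markov property proves \eqref{eq:tail}.
\end{proof}

The energy argument in the next proof is similar to ones in \cite{Overhang} and \cite[Lemma 3]{PA}.

\begin{lemma}\label{lem:upper}
We have $\E\sum_a(X_a-a)^2\le2\beta L$. Consequently,
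\[\E\inv(v)\le\sqrt{2\beta nL},\qquad\Var\inv(v)\ll L,\qquad H\ll1+L^{1/3}.\]
\end{lemma}

\begin{proof}
Let $\gamma_t=\E(v_{t-1}(i_t+1)-v_{t-1}(i_t))$. Step $t$ increases $\E\sum_x(v_t(x)-x)^2$ by $2p\gamma_t$ and increases $\sum_x\Var v_t(x)$ by $2p(1-p)\gamma_t^2$. The second quantity never exceeds the first, so
\[(1-p)\sum_t\gamma_t^2\le\sum_t\gamma_t\le\Big(L\sum_t\gamma_t^2\Big)^{1/2}.\]
Thus $\sum_t\gamma_t\le L/(1-p)$, which is the first claim. The bound on the mean follows from \eqref{eq:DG} and Cauchy--Schwarz.

The pipes with $a\le u<X_a$ have distinct starting points, so their total displacement is at least $\phi_u(v)^2/2$. Summing over $u$ gives
\begin{equation}\label{eq:flux2}
\sum_u\phi_u(v)^2\le2\sum_a(X_a-a)^2.
\end{equation}
Since $D_u$ is $1$-Lipschitz and $D_0=0$, we get $\max_uD_u^3\ll\sum_uD_u^2\ll L$. Lastly, pipe $a$ belongs to at most $\phi_{a-1}(v)+\phi_a(v)+2|X_a-a|$ inversions. Apply Lemma \ref{lem:ES}(ii) to the inversion indicators. By \eqref{eq:flux2} and \eqref{eq:DG}, both sums in that lemma are $O(L)$.
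\end{proof}

\section{Variance from a Cut}\label{sec:cut}

Let $K(a,z)=\PP(X_a=z)$, viewed as a measure on $[n]^2$, and let $\chi_a(z)=\one\{X_a=z\}-K(a,z)$, viewed as a signed measure on $[n]$. Define
\[A(a,z)=\sum_{b>a}\PP(X_b<z)+\sum_{b<a}\PP(X_b>z),\qquad J_{ab}=\sum_{z>z'}\chi_a(z)\chi_b(z')\quad(a<b).\]
For an interval $S$, let $\Rem(S)$ be the sum of $J_{ab}$ over $a<b$ in $S$. Expanding $\one\{X_a>X_b\}$ bilinearly gives
\begin{equation}\label{eq:linear}
\inv(v)=\text{constant}+\Lambda+\Rem([n]),\qquad\Lambda=\sum_aA(a,X_a).
\end{equation}
We have $|J_{ab}|\le2$. Moreover, $J_{ab}$ is a signed sum of four terms, each the conditional probability that a copy of $X_a$ exceeds a copy of $X_b$. Therefore
\begin{equation}\label{eq:J}
\E|J_{ab}|\le4\,\PP\big(|X_a-a|\ge\tfrac{b-a}2\big)+4\,\PP\big(|X_b-b|\ge\tfrac{b-a}2\big).
\end{equation}

\begin{lemma}\label{lem:rem}
We have $\Var\Rem(S)\ll|S|^2\log^2n$ and $\Var\Rem([n])\ll\E\inv(v)\log^2n$.
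\end{lemma}

\begin{proof}
For $U\subseteq[n]$, put $\Theta(U)=\max_z|\sum_{b\in U}\chi_b([1,z])|$. For any interval $I$, Lemma \ref{lem:NSD} for the reversed word gives
\[\E\Big(\sum_{b\in U}\chi_b(I)\Big)^2=\Var\sum_{z\in I}\one\{v(z)\in U\}\le\sum_{z\in I}\Var\one\{v(z)\in U\}.\]
Each $[1,z]$ is a disjoint union of $O(\log n)$ dyadic intervals, and each point lies in $O(\log n)$ dyadic intervals. So $\E\Theta(U)^2\ll\log^2n\sum_z\Var\one\{v(z)\in U\}$. The last sum is at most $|U|$, and it equals $W_u$ if $U$ is $[1,u]$ or $(u,n]$.

The terms of $\Rem(S)$ involving $a$ sum to at most $2\Theta(S\cap[1,a))+2\Theta(S\cap(a,n])$ in absolute value. Lemma \ref{lem:ES}(ii) now gives the first bound. For the second, use $\sum_uW_u\ll\E\inv(v)$ and $\sum_{a<b}\E J_{ab}^2\ll\E\inv(v)$, which follow from Lemma \ref{lem:energy}, \eqref{eq:DG}, and \eqref{eq:J}.
\end{proof}

Call a level $u$ \emph{$(\delta,\ell)$-wide} for a word if
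\[D_u\ge\delta\ell\qquad\text{and}\qquad V_u:=\sum_x|x-u-\tfrac12|\cdot|F_u(x)-\one\{x\le u\}|\le\ell^2/\delta.\]
Cut $\ww=\ww'\ww''$, and define $B_x$ as in Section \ref{sec:cov} using the matrix $A$ above.

\begin{lemma}\label{lem:rectangle}
For each $\delta\in(0,1)$ there is $c_\delta>0$ with the following property. If $H\le c_\delta\ell^2$ and $u$ is $(\delta,\ell)$-wide for both $\ww'$ and the reverse of $\ww''$, then $\sum_{|x-u|\le\ell}\E B_x^2\ge c_\delta\ell^3$.
\end{lemma}

\begin{proof}
Put $r=\lfloor\delta\ell/4\rfloor$ and $\eta=\delta^3/100$. Since $H\ge1$, we may assume that $\ell$ is large in terms of $\delta$. Here $F$ denotes the profile of $\ww'$, so $F_u(x)=\mu_x([1,u])$. All the $N_{u'}$ of $\ww'$ are $O(H)$ by Lemma \ref{lem:energy}. Thus, when $|J|\ge r/2$, the inequalities \eqref{eq:Jensen} have only $O_\delta(H/\ell)$ terms exceeding $\eta^2$. We discard such positions boundedly many times. If $c_\delta$ is small, at most $r/4$ positions are discarded in all.

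In the sum $\sum_{x>u}F_u(x)\ge\delta\ell$, the positions in $(u,u+r]$ contribute at most $\delta\ell/4$. By the bound on $V_u$, so do the positions beyond $u+4\ell/\delta^2+1$. The interval $J$ in between therefore has $|J|\ge\delta\ell/2$ and $\overline F_u(J)\ge10\eta$. Using \eqref{eq:Jensen} and the symmetric argument on the left, we find that all undiscarded $x\in(u-r,u+r]$ satisfy
\[9\eta\le F_u(x)\le1-9\eta.\]

Split $(u-r,u+r]$ into intervals $I_1<I_2<I_3$, each of size at least $r/2$. As $u'$ grows, $\overline F_{u'}(I_2)$ rises from $0$ to $1$ in steps of at most $1/|I_2|\le\eta$. Choose $u'$ with $\overline F_{u'}(I_2)\in[2\eta,3\eta]$. By \eqref{eq:Jensen}, undiscarded positions $x\in I_1$ and $y\in I_3$ satisfy $F_{u'}(x)\ge\eta$ and $F_{u'}(y)\le4\eta$. Hence
\[\mu_x([1,u'])\ge\eta,\qquad\mu_x((u,n])\ge9\eta,\qquad\mu_y((u',u])\ge5\eta.\]
The reverse of $\ww''$ gives the same bounds for $\nu_x$ and $\nu_y$, with some $u''$ in place of $u'$. Since $K=\sum_y\mu_y\otimes\nu_y$, the rectangle $(u',u]\times(u'',u]$ has $K$-mass at least $25\eta^2r/4$.

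For $a<a'$ and $z<z'$, the definition of $A$ gives
\[A(a,z)-A(a',z)-A(a,z')+A(a',z')=-K\big((a,a']\times[z,z')\big)-K\big([a,a')\times(z,z']\big).\]
For undiscarded $x\in I_1$, the event $\{O\le u',\,O'>u,\,Z\le u'',\,Z'>u\}$ in \eqref{eq:mixed} has probability at least $81\eta^4$. On this event the mixed difference has modulus at least $25\eta^2r/4$. So $\E B_x^2\gg_\delta\ell^2$ for at least $r/4$ positions $x$.
\end{proof}

\section{General Words}\label{sec:main}

We now prove Theorem \ref{thm:main}. Deleting positions that no letter moves does not change $\inv(v)$, so we assume $n/2\le N<n$. By \eqref{eq:tail}, there is an integer $R\asymp H\log n$, with $R\ge H$, such that the event
\[\mathcal G=\{|X_a(t)-a|<R\text{ for all }a,t\}\]
fails with probability at most $p(1-p)n^{-100}$. We will use the following locality property. Consider the pipe at position $x$ at a given time, followed forward or backward. Whether it stays within distance $r$ of $x$, and its trajectory if it does, depend only on the coins of letters $s_i$ with $|i-x|\le r+1$.

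\begin{lemma}\label{lem:parity}
We have $\sigma^2\gg n/R$.
\end{lemma}

\begin{proof}
Choose $k\ge n/(20R)$ steps $t_1,\ldots,t_k$ whose indices $u_j=i_{t_j}$ are at least $10R$ apart. Let $\mathcal F$ be generated by all the other coins. Let $\Delta_j$ be the change in $\inv(v)$ when $\xi_{t_j}$ goes from $0$ to $1$. It is an odd integer, because the sign of $v$ changes. Bessel's inequality gives
\[\Var(\inv(v)\mid\mathcal F)\ge p(1-p)\sum_j\E(\Delta_j\mid\mathcal F)^2.\]
Let $\mathcal E_j$ be the event that both of the following hold:
\begin{itemize}
\item the pipes $a<b$ visiting step $t_j$ are within $2R$ of $u_j$ at all earlier times;
\item for both values of $\xi_{t_j}$, every pipe with label within $2R$ of $u_j$ stays within $R$ of its start.
\end{itemize}
Then $\mathcal E_j\in\mathcal F$ by locality, and $\PP(\mathcal E_j)\ge1-3n^{-100}\geq1/2$. Changing $\xi_{t_j}$ exchanges $X_a$ and $X_b$, so $\Delta_j$ depends only on the $X_c$ with $a\le c\le b$. On $\mathcal E_j$ it is therefore determined by $\mathcal F$, and $|\E(\Delta_j\mid\mathcal F)|\ge1$. Taking expectations gives $\sigma^2\ge p(1-p)k/2$.
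\end{proof}

\begin{lemma}\label{lem:H3}
We have $\sigma^2\gg H^3$.
\end{lemma}

\begin{proof}
Let $C$ be a large constant. If $H\le C\log^4n$, then Lemma \ref{lem:parity} gives $\sigma^2\gg n/\log^5n\gg H^3$. Suppose $H>C\log^4n$, and choose $u$ with $D_u=H$. One letter changes $D_u$ by at most $1$, so we can cut $\ww=\ww'\ww''$ with $H/4\le D_u(\ww')\le H/2$. Subadditivity of flux gives $D_u(\ww'')\ge H/2$. By Lemma \ref{lem:energy} and \eqref{eq:tail}, we have $V_u\ll H^2$ for both $\ww'$ and the reverse of $\ww''$. So $u$ is $(\delta,H)$-wide for both, with $\delta$ depending only on $p$. Lemmas \ref{lem:cut} and \ref{lem:rectangle} show that $T=\sum_{|x-u|\le H}B_x$ satisfies
\[\Cov(\Lambda,T)\ge\|T\|_2^2\gg H^3.\]

Let $S$ be the set of labels within $10R$ of $u$, and let $a<b$ be labels that are not both in $S$. We claim that $\Cov(J_{ab},T)=O(n^{-98})$. Note that $|T|\le4n^2$. If $b-a>2R$, the claim follows from \eqref{eq:J}. Otherwise both labels are more than $8R$ from $u$. By locality, $J_{ab}$ then agrees on $\mathcal G$ with a function, bounded by $2$, of the coins with $|i_t-u|>6R$. Likewise $T$ agrees on $\mathcal G$ with a function, bounded by $4n^2$, of the coins with $|i_t-u|\le4R$. These two functions are independent, which proves the claim.

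Now \eqref{eq:linear} and Lemma \ref{lem:rem} give
\[\sigma\|T\|_2\ge\Cov(\inv(v),T)\ge\|T\|_2^2-O(R\log n)\|T\|_2-O(n^{-96}).\]
Since $R\log n\ll H\log^2n\le H^{3/2}/\sqrt C$, the lemma follows when $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two lemmas give $\sigma^8\gg H^3(n/(H\log n))^3=(n/\log n)^3$. This is the first assertion. It also shows that $\log n\ll\log(2+\sigma)$.

Let $Y$ count the pairs $x<y\le x+2R$ with $v(x)>v(y)$. On $\mathcal G$ we have $Y=\inv(v)$. The last coin alone gives $\sigma^2\ge p(1-p)$, so $\|Y-\inv(v)\|_2\le n^{-48}\sigma$. Hence $\dK(\inv(v))\le\dK(Y)+O(n^{-48})$. Apply Theorem \ref{thm:chains} with $k=2$ and $\Delta=4R$, and use $\sigma\le n^2$ and Lemma \ref{lem:H3}:
\[\dK(\inv(v))\ll\frac{R\log^2n}{\sigma}\ll\frac{H\log^3n}{\sigma}\ll\frac{\log^3(2+\sigma)}{\sigma^{1/3}}.\qedhere\]
\end{proof}

\section{Reduced Words}\label{sec:reduced}

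Let $L_u(r)$ count the letters $s_i$ of a word with $|i-u|\le r$.

\begin{lemma}\label{lem:transport}
Let $\pi$ be the product of all the letters of a word, and let $r$ be a positive integer with $\phi_u(\pi)\ge4r$. Then $D_u\gg\min(r,\phi_u(\pi)^2/L_u(r))$.
\end{lemma}

\begin{proof}
We may assume that $D_u\le cr$ for a small constant $c$. Then \eqref{eq:point} and Lemma \ref{lem:energy} give $F_{u,t}(u-r)\ge3/4$ and $F_{u,t}(u+r)\le1/4$ for every $t$.

Call the pipes obtained by keeping all letters \emph{wires}. At least $\phi_u(\pi)-2r\ge\phi_u(\pi)/2$ wires start at or below $u-r$ and end at or above $u+r$. Each has a stretch from $u-r$ to $u+r$ that stays between these positions. Along it, the value of $F_{u,t}$ at the wire drops by at least $1/2$. This value changes by $\pm(1-p)g_t$ when the wire visits step $t$, and is otherwise constant. Two wires visit each step, so
\[\frac{\phi_u(\pi)}8\le\sum_{t:\,|i_t-u|\le r}|g_t|\le\Big(L_u(r)\sum_tg_t^2\Big)^{1/2}\ll\sqrt{L_u(r)D_u}.\qedhere\]
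\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduced}]
Lemma \ref{lem:upper} gives the upper bounds. For the lower bounds, we may assume $n$ is large, and we let constants depend on $\varepsilon$. By \eqref{eq:DG}, the product of $\ww$ has flux at least $\varepsilon n/2$ at some level $u_0$. Cut $\ww=\ww'\ww''$ so that the product of $\ww'$ has flux $\lceil\varepsilon n/4\rceil$ at $u_0$. Then the products of both $\ww'$ and $\ww''$ have flux at least $\varepsilon n/8$ at every level within $\varepsilon n/10$ of $u_0$.

Put $\ell=\lceil\sqrt n\,\rceil$. For both $\ww'$ and the reverse of $\ww''$, we have
\[\sum_uL_u(\ell)\ll n^{5/2}\qquad\text{and}\qquad\sum_uV_u=\frac12\E\sum_a(X_a-a)^2\ll n^2.\]
By Markov's inequality, at least half of the levels within $\varepsilon n/10$ of $u_0$ have $L_u(\ell)\ll n^{3/2}$ and $V_u\ll n$ for both words. By Lemma \ref{lem:transport}, these levels are $(\delta,\ell)$-wide for both words, for some constant $\delta$.

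Lemma \ref{lem:energy} and \eqref{eq:DG} now give $\E\inv(v)\ge\sum_uD_u(\ww)\gg\sum_uD_u(\ww')\gg n^{3/2}$. For the variance, select $\gg\sqrt n$ of these levels at mutual distance more than $2\ell$. Lemma \ref{lem:rectangle} applies at each of them, since $H\ll n^{2/3}=o(\ell^2)$. Lemma \ref{lem:cut} and Cauchy--Schwarz then give $\Var\Lambda\ge\sum_x\E B_x^2\gg n^2$. Finally, $\Var\Rem([n])\ll n^{3/2}\log^2n$ by Lemma \ref{lem:rem}, so \eqref{eq:linear} completes the proof.
\end{proof}

\section{Alternating Reduced Words}\label{sec:alt}

Let $\ww$ be an alternating reduced word for the decreasing permutation; its reverse is one as well. Say $s_i$ occurs $m_i$ times, and say step $t$ is the $k_t$-th occurrence of $s_{i_t}$. We have $|m_i-m_{i+1}|\le1$ and $\sum_im_i=\binom n2$, so $m_i\le2n$. Considering flux gives $m_i\ge\min(i,n-i)$. Put $\rho_i=\sqrt{2\beta m_i}$. An index is in the \emph{bulk} if it is at least $n^{0.6}$ from both $1$ and $n$. All estimates below are uniform.

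Let $\epsilon_a(t)$ be $1$ if $X_a(t-1)=i_t$, be $-1$ if $X_a(t-1)=i_t+1$, and be $0$ otherwise. The martingale
\[M_a(t)=\sum_{t'\le t}\epsilon_a(t')\,\frac{\xi_{t'}-p}{1-p}\]
has bounded increments, with conditional variance $\beta$ at each visit of pipe $a$.

\begin{lemma}\label{lem:walk}
Every pipe visits $O(n)$ steps. With probability $1-O(n^{-100})$, every pipe stays within $n^{0.55}$ of its start. On this event, if $a$ is at least $n^{0.6}/2$ from both $1$ and $n$, then:
\begin{itemize}
\item $X_a(t)-a=M_a(t)+O(1)$ for all $t$;
\item each step $t$ visited by pipe $a$ is its $(2k_t+O(n^{0.55}))$-th visit;
\item pipe $a$ makes $2m_a+O(n^{0.55})$ visits in total.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b(1)=0$, and let $b(i+1)-b(i)$ be $1$ or $-1$ according as $s_i$ first occurs before or after $s_{i+1}$. Put $h(t)=2k_t+b(i_t)$. By alternation, a pipe leaving $s_i$ at position $i+1<n$ next visits $s_{i+1}$, if it visits anything. One leaving at position $i>1$ next visits $s_{i-1}$. In both cases $h$ increases by $1$. At positions $1$ and $n$ it increases by $2$. Since $h=O(n)$, there are $O(n)$ visits.

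Away from positions $1$ and $n$, a visit with sign $\epsilon$ and coin $\xi$ is followed by one with sign $\epsilon'=\epsilon(2\xi-1)$. The increment of $M_a-X_a$ at this visit is $\frac\beta2(\epsilon'-\epsilon)$, which telescopes. So the increments of $M_a$ and $X_a$ differ by $O(1)$ over any stretch avoiding $1$ and $n$. Azuma's inequality gives $\max_{a,t}|M_a(t)|\le n^{0.54}$ with probability $1-O(n^{-100})$. Splitting a trajectory at its visits to $1$ and $n$ then bounds its displacement by $n^{0.55}$. The counts follow from the formula for $h$, since a pipe's first and last visits are to a first and a last occurrence of a generator.
\end{proof}

For a bulk index $a$, we have $n^{0.55}=o(m_a)$, and $m_i=(1+o(1))m_a$ whenever $|i-a|\ll n^{0.55}$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $(X_a-a)/\rho_a$ is asymptotically standard normal. Its fourth moment is bounded, by Azuma's inequality. The same holds for the reversed word and for indices within $O(n^{0.55})$ of the bulk.

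Let $G$ be a standard normal variable, and put
\[U(y,s)=\E|y+\sqrt{2-s}\,G|,\qquad\psi(y,s)=\partial_yU=2\Phi\big(y/\sqrt{2-s}\big)-1.\]
Define $\psi_t(a)=\psi((i_t-a)/\rho_{i_t},\,k_t/m_{i_t})$ and $\Lambda_a=\sum_t\psi_t(a)(M_a(t)-M_a(t-1))$.

\begin{lemma}\label{lem:Ito}
We have $\Var(\Lambda-\sum_a\Lambda_a)=o(n^2)$.
\end{lemma}

\begin{proof}
Let $a$ be in the bulk, and write $\rho=\rho_a$. We have
\[A(a,z+1)-A(a,z)=\PP(v(z)>a)-\PP(v(z+1)<a).\]
This is bounded by $1$ in absolute value, and it equals $\psi((z-a)/\rho,1)+o(1)$ for $|z-a|\le n^{0.55}$. So $A(a,X_a)$ equals a constant plus $\rho\,U(M_a(L)/\rho,1)$, up to an error $o(\rho)$ in $L^2$.

Index $M_a$ by visits, writing $\widehat M_j$ for its value after $j$ visits, and stop after at most $3m_a$ visits. For $s\le3/2$, the derivatives of $U$ are bounded, and $\partial_sU+\frac12\partial_y^2U=0$. Expand the increments of $\rho\,U(\widehat M_j/\rho,j/(2m_a))$ by Taylor's theorem. The time derivative cancels the conditional mean of the second-order term. The centered second-order terms are martingale increments of size $O(1/\rho)$, and the remaining errors are $O(1/\rho^2)$ each. There are $O(\rho^2)$ visits, so these contribute $O(1)$ in $L^2$. The terminal value of $j/(2m_a)$ is $1+o(1)$ on the event in Lemma \ref{lem:walk}. Thus, up to a constant and an error $o(\rho)$ in $L^2$,
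\[A(a,X_a)=\sum_j\psi\big(\widehat M_{j-1}/\rho,(j-1)/(2m_a)\big)(\widehat M_j-\widehat M_{j-1}).\]
If the $j$-th visit is to step $t$, then on that same event its coefficient is $\psi_t(a)+o(1)$. Here we use that $\partial_y\psi$, $y\,\partial_y\psi$, and $\partial_s\psi$ are bounded. Orthogonality of increments gives $\Var(A(a,X_a)-\Lambda_a)=o(n)$.

For each of the $O(n^{0.6})$ labels outside the bulk, this variance is $O(n^{1.1})$ by Lemma \ref{lem:walk}. Since $A(a,X_a)-\Lambda_a$ is a function of the trajectory of pipe $a$, Lemma \ref{lem:ES}(i) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
By \eqref{eq:linear} and Lemmas \ref{lem:rem} and \ref{lem:Ito}, it suffices to estimate
\begin{equation}\label{eq:QV}
\Var\sum_a\Lambda_a=\beta\sum_t\E\big(\psi_t(a_t)-\psi_t(b_t)\big)^2,
\end{equation}
where $a_t=v_{t-1}(i_t)$ and $b_t=v_{t-1}(i_t+1)$. Steps with $i_t$ outside the bulk contribute $O(n^{1.6})$.

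Fix a step with $i_t$ in the bulk, and put $s=k_t/m_{i_t}$ and $\rho=\rho_{i_t}$. Follow the two pipes backward from time $t-1$, stopping if either reaches $1$ or $n$. Let $M,M'$ be their martingales for the reversed word, started at $0$. By Lemma \ref{lem:walk}, with probability $1-O(n^{-100})$ their final values are $a_t-i_t+O(1)$ and $b_t-i_t+O(1)$, and their predictable quadratic variations are $(s+o(1))\rho^2$. Their predictable covariation is $-\beta$ times the number of steps they both visit.

Just before a shared step, $M-M'=O(1)$, and its increment there is $\pm2(\xi-p)/(1-p)$. The submartingale $\sqrt{1+(M-M')^2}$ thus gains at least a positive constant in conditional mean at each shared step. So the expected number of shared steps is $O(\rho)=o(\rho^2)$. By the martingale central limit theorem and the Cram\'er--Wold device, $(i_t-a_t)/\rho$ and $(i_t-b_t)/\rho$ are asymptotically independent centered normals of variance $s$.

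The variable $\psi(\sqrt s\,G,s)$ is centered. Its second moment is the mean product of the signs of two centered normals with correlation $s/2$, which is $\frac2\pi\arcsin(s/2)$. Hence the $t$-th expectation in \eqref{eq:QV} is $\frac4\pi\arcsin(s/2)+o(1)$. Summing over $k_t$ and then over $i_t$ gives
\[(1+o(1))\,\beta\binom n2\frac4\pi\int_0^1\arcsin(s/2)\,ds=(1+o(1))\,\beta n^2\cdot\frac2\pi\Big(\frac\pi6+\sqrt3-2\Big)=(\kappa+o(1))\beta n^2.\qedhere\]
\end{proof}

\section{Future Directions}\label{sec:future}

\subsection{The Variance of an Arbitrary Word}
The proof of Lemma \ref{lem:upper} shows that $\Var\inv(v)\ll\E\sum_a(X_a-a)^2$. We conjecture that the two sides have the same order for every word.

\subsection{Leading Constants}
What are the extreme limit points of $n^{-3/2}\E\inv(v)$ over reduced words for the decreasing permutation? Does this ratio converge when the reduced word is chosen uniformly at random?

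\subsection{Other Patterns}
Theorem \ref{thm:chains} applies to the occurrences of any fixed pattern within windows of a given length. For a pattern that is not a direct sum of smaller ones, all occurrences are of this kind on the event $\mathcal G$. What is missing for an analogue of Theorem \ref{thm:main} is a lower bound on the variance like Lemma \ref{lem:H3}.

\begin{thebibliography}{99}
\bibitem{AH} O. Angel and A. E. Holroyd. Perfect shuffling by lazy swaps. \emph{Electron. Commun. Probab.}, {\bf 23} (2018).
\bibitem{BN} E. Ben-Naim. On the mixing of diffusing particles. arXiv:1010.2563.
\bibitem{BD} N. Berestycki and R. Durrett. Limiting behavior of the distance of a random walk. arXiv:math/0604188.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, and T. M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, {\bf 22} (2009), 521--567.
\bibitem{BCKL} C. Borgs, J. Chayes, J. Kahn, and L. Lov\'asz. Left and right convergence of graphs with bounded degree. \emph{Random Structures Algorithms}, {\bf 42} (2013), 1--28.
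\bibitem{BM} M. Bousquet-M\'elou. The expected number of inversions after $n$ adjacent transpositions. arXiv:0909.0103.
\bibitem{Carpenter} R. Carpenter. Taming irrationality: an invariance principle for the random billiard walk. arXiv:2508.12849.
\bibitem{Defant} C. Defant. Random subwords and pipe dreams. arXiv:2408.05182.
\bibitem{DJM} C. Defant, P. Jiradilok, and E. Mossel. Random subwords and billiard walks in affine Weyl groups. arXiv:2501.11095.
\bibitem{DG} P. Diaconis and R. L. Graham. Spearman's footrule as a measure of disarray. \emph{J. Roy. Statist. Soc. Ser. B}, {\bf 39} (1977), 262--268.
\bibitem{HH} P. Hall and C. C. Heyde. Martingale limit theory and its application. Academic Press, 1980.
\bibitem{Hoeffding} W. Hoeffding. A combinatorial central limit theorem. \emph{Ann. Math. Statist.}, {\bf 22} (1951), 558--566.
\bibitem{Hormander} L. H\"ormander. On a theorem of Grace. \emph{Math. Scand.}, {\bf 2} (1954), 55--64.
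\bibitem{KP} R. Koteck\'y and D. Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.}, {\bf 103} (1986), 491--498.
\bibitem{IPS} T. M. Liggett. Interacting particle systems. Springer, 1985.
\bibitem{Liggett} T. M. Liggett. Distributional limits for the symmetric exclusion process. \emph{Stochastic Process. Appl.}, {\bf 119} (2009), 1--15.
\bibitem{MS} M. Michelen and J. Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020.
\bibitem{MPPY} A. H. Morales, G. Panova, L. Petrov, and D. Yeliussizov. Grothendieck shenanigans: permutons from pipe dreams via integrable probability. arXiv:2407.21653.
\bibitem{Overhang} M. Paterson, Y. Peres, M. Thorup, P. Winkler, and U. Zwick. Maximum overhang. \emph{Amer. Math. Monthly}, {\bf 116} (2009), 763--787.
\bibitem{PA} J. Platnick and E. Anand. How many coin flips does it take to shuffle a deck? arXiv:2612.25892.
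\end{thebibliography}
\end{document}
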